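# A short proof of the Edgeworth expansion for spiked eigenvalues, without a smoothness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Hu and Bai proved a one-term Edgeworth expansion for the spiked eigenvalues of a non-Gaussian sample covariance matrix. They assumed six moments and an absolutely continuous component. We derive the same expansion from a rank-one update formula and one differential equation for a characteristic function. The proof treats any fixed number of spikes and arbitrary spike directions at once. It also removes the assumption of an absolutely continuous component.

## 1. The result

Let $z_1,\dots,z_n\in\mathbb R^q$, $q=p+r$, have independent entries distributed as a fixed variable $Z$, with
$$EZ=0,\qquad EZ^2=1,\qquad EZ^6<\infty .$$
Put $\Gamma=EZ^3$ and $\beta=EZ^4-3$. Let $\Sigma=I+\sum_{j\le r}(l_j-1)\mathbf v_j\mathbf v_j'$, where the $\mathbf v_j$ are deterministic orthonormal vectors that may depend on $n$. The numbers $r$ and $l_j$ are fixed, and
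$$\gamma:=p/n\to\gamma_\infty\in(0,\infty),\qquad l_1>\dots>l_r>1+\sqrt{\gamma_\infty}.$$
Write $W_N=n^{-1}\sum_{j\le N}z_jz_j'$. Fix $k\le r$, and let $\hat\rho_k$ be the $k$th largest eigenvalue of $\Sigma^{1/2}W_n\Sigma^{1/2}$.

Put $l=l_k$ and $v=\mathbf v_k=(v_a)_{a\le q}$. Let $\kappa_j$ be the $j$th cumulant of $v'z_1$, so that $\kappa_3=\Gamma\sum v_a^3$ and $\kappa_4=\beta\sum v_a^4$. Let $w=(v_a^3)_a$ and $\alpha=\Gamma n^{-1/2}\sum v_a$. For $\ell$ near $l$ define
$$\rho(\ell)=\ell+\frac{\gamma\ell}{\ell-1},\qquad \theta=\frac1{\ell-1},\qquad D=\frac1{1-\gamma\theta^2},\qquad \nu=\sqrt{2D+\kappa_4},$$
$$M=I+\sum_{j\ne k}\frac{\ell(l_j-1)}{\ell-l_j}\mathbf v_j\mathbf v_j',\qquad J=\sum_{j\ne k}\frac{l_j(\ell-1)}{\ell-l_j}.$$
Since $\kappa_4\ge-2$, the quantity $\nu^2\ge2(D-1)$ is bounded away from zero. Finally set
$$\begin{aligned}
A_0&=\ell\theta(D-1)\kappa_4/\nu,\\
A_1&=\theta\Big[DJ+\theta(1+\theta)\gamma D(D+\beta)+\beta\sum_aM_{aa}v_a^2-\kappa_4+2\theta\alpha^2\Big],\\
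A_2&=8\theta\alpha\kappa_3,\\
A_3&=8(1+\gamma\theta^3)D^3+12D\kappa_4+10\kappa_3^2+\kappa_6+6\theta(\beta^2w'Mw-\kappa_4^2).
\end{aligned}$$

**Theorem.** Evaluate these quantities at $\ell=l$. Let $\tilde\sigma=l\nu/D$ and $R_k=\sqrt n(\hat\rho_k-\rho(l))/\tilde\sigma$. Then, uniformly in $x\in\mathbb R$,
$$P(R_k\le x)=\Phi(x)+\frac{\phi(x)}{\sqrt n}\Big[\frac{A_3}{6\nu^3}(1-x^2)-\frac{A_1}{\nu}-\frac{A_2}{2\nu^2}x-A_0x^2\Big]+o(n^{-1/2}).$$

### Previous results

Central limit theorems for spiked eigenvalues are due to Paul [11], Bai and Yao [3], and Jiang and Bai [9]. For Gaussian data, the Edgeworth correction is due to Yang and Johnstone [17] for one spike, and to Yang [16] for several.

Wei, Hu and Bai [15, Theorem 1] proved the theorem above under the additional hypothesis that $Z$ has a nonzero absolutely continuous component. To my knowledge, theirs is the only previous proof for non-Gaussian data. Our statistic and polynomial are exactly theirs. Indeed, $(l-1)^2-\gamma=1/(\theta^2D)$ and $l\theta=1+\theta$ turn their coefficients into
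$$\kappa_{2k}=\frac{\nu^2}{l^2},\quad \mathfrak a_{1k}+A(g_{kn})+\mathfrak a_{1k}^{\rm mix}=\frac{A_1}l,\quad \mathfrak b_k=\frac{A_2}{l^2},\quad \mathfrak a_{0k}+\mathfrak a_{0k}^{\rm mix}=\frac{A_3}{l^3},\quad \mathfrak c_k=A_0 .$$

The proof in [15] has five stages:

1. approximation of the eigenvalue by a ratio statistic;
2. replacement of the noise by an independent copy;
3. replacement of a quadratic form by a cumulant-matched independent sum;
4. a conditional Edgeworth expansion;
5. an extension to several spikes.

Stages 2 and 3 each need their own Fourier analysis in three frequency ranges. The proof also uses the isotropic local law and the central limit theorem for linear spectral statistics.

### What is new

The proof below needs none of these stages and neither of those two theorems. The only random matrix limit theorems it quotes are two laws of large numbers. It rests on three observations.

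- Outside a negligible set, $\{R_k\le x\}$ is exactly an event for one resolvent entry, whatever the number of spikes.
- The characteristic function $\varphi$ of this entry, suitably normalized, satisfies $\varphi'+\sigma^2t\varphi=O(n^{-1/2}(1+|t|)^{1/2})$ on the whole range $|t|\le K\sqrt n$. By dominated convergence, the correction then has to be computed only at fixed $t$.
- The contribution of one observation has a continuous limit law, because $\gamma_\infty>0$. Thus no smoothness of $Z$ is needed, and the theorem now covers discrete data such as random signs.

The differential equation method is Tikhomirov's [14]; see [5, 12] for its use with random matrices. Integrating out a block of observations whose size depends on $t$ comes from the theory of symmetric statistics [6]. That device, the truncation, and the concentration argument in Lemma 1 also appear in [15].

## 2. Tools

Here $|y|$ is the Euclidean norm, $\|A\|$ the operator norm, and $\|\cdot\|_d$ the $L^d$ norm.

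**(T1)** [4, Theorems 1.1–1.3]. In the model above, with any fixed $r\ge0$, the $j$th sample eigenvalue tends in probability to $l_j+\gamma_\infty l_j/(l_j-1)$ for $j\le r$. The $(r+1)$th tends to $(1+\sqrt{\gamma_\infty})^2$.

**(T2)** [1, Theorem 1]. For deterministic unit vectors $y=y_n$ and bounded continuous $f$, we have $y'f(W_n)y\to\int f\,d\mu_{\gamma_\infty}$ in probability. Here $\mu_\gamma$ is the Marchenko–Pastur law. Its Stieltjes transform satisfies $\int(\rho(\ell)-\eta)^{-1}\mu_\gamma(d\eta)=1/(\ell-1+\gamma)$ for $\ell>1+\sqrt\gamma$.

**(T3)** [13, Theorem 6.6]. A convex 1-Lipschitz function of independent variables in $[-1,1]$ differs from its median by more than $\eta$ with probability at most $4e^{-\eta^2/16}$.

**(T4)** Let $F$ be a function of independent variables, and let $E_I$ integrate out those with index in $I$. If $F_j$ does not depend on the $j$th variable, then for $d\ge2$
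$$\|F-E_IF\|_d\le C_d\Big(\sum_{j\in I}\|F-F_j\|_d^2\Big)^{1/2}.$$
This is Burkholder's inequality [7] for the Doob martingale, whose $j$th increment has norm at most $2\|F-F_j\|_d$. In particular, $\|y'z_1\|_d\le C_d|y|\|Z\|_d$.

**(T5)** [2, Lemma 2.7]. For $z=z_1$ and deterministic $A$,
$$E|z'Az-\operatorname{tr}A|^4\le C\|A\|^4\big(q^2(EZ^4)^2+qEZ^8\big).$$
We also use the elementary identity, valid for symmetric $\bar A$,
$$\operatorname{Cov}(z'Az,z'\bar Az)=2\operatorname{tr}A\bar A+\beta\sum_aA_{aa}\bar A_{aa}.\tag{1}$$

**(T6)** Esseen's inequality [8, XVI.3]. Let $F$ be a distribution function. Let $F_0$ have bounded variation, a bounded derivative, and limits $0,1$ at $-\infty,+\infty$. With hats denoting Fourier–Stieltjes transforms,
$$\sup|F-F_0|\le C\int_{-b}^b\frac{|\hat F-\hat F_0|}{|t|}\,dt+\frac{C\sup|F_0'|}b .$$

## 3. Reduction to one resolvent entry

Distribution functions are monotone and the coefficients are bounded. It is therefore enough to prove the expansion along an arbitrary sequence $x=x_n=O(\log n)$.

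### Truncation

Replace $Z$ by $\tilde Z=(Z1_{\{|Z|\le n^{5/12}\}}-\mu_n)/s_n$, standardized to have mean zero and variance one. The sixth moment gives $\mu_n=O(n^{-25/12})$ and $s_n=1+O(n^{-5/3})$. It also shows that, with probability $1-o(n^{-1/2})$, no entry exceeds $n^{5/12}$ in modulus.

On that event, the data matrices satisfy $n^{-1/2}\|\mathbf Z-s_n\tilde{\mathbf Z}\|=O(n^{-3/2})$. So (T1) and (T2) remain valid, and by Weyl's inequality the threshold $x$ moves by $O(1/n)$. The fourth moment changes by $O(n^{-5/6})$, and the third and sixth by $o(1)$. These changes alter the claimed expansion by $o(n^{-1/2})$.

We work with the truncated entries and their moments from now on. Since $E\tilde Z^8\le Cn$, (T5) gives
$$\|z'Az-\operatorname{tr}A\|_4\le C\sqrt n\,\|A\|.\tag{2}$$
Moreover,
$$\text{the variables }|y'z|^6,\ |y|\le C,\text{ are uniformly integrable, uniformly in }n.\tag{3}$$
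To see this, split each entry into a bounded centered part and a centered part that is small in $L^6$. Apply (T4) to the two parts with $d=8$ and $d=6$.

### The resolvent

Let $\lambda=\rho(l)+\tilde\sigma x/\sqrt n$, and define $\ell=l+O(n^{-1/2}\log n)$ by $\rho(\ell)=\lambda$. **Until the last step of the proof, all parameters are evaluated at this $\ell$.** Put
$$m=\frac1{\ell-1+\gamma},\qquad \sigma=\theta\nu,\qquad \Sigma_*=\Sigma-(l-1)vv',\qquad B=m\lambda\Sigma_*^{-1}.$$
The following identities follow from the definitions and will be used freely:
$$m\lambda=1+\theta,\qquad B=M^{-1}+\theta I,\qquad Mv=v,\qquad \operatorname{tr}M=p+1+J,$$
$$\theta/m=1+\gamma\theta,\qquad \gamma\theta^2D=D-1,\qquad 1+\theta-\theta^2/m=1/D,$$
$$d\rho/d\ell=1/D,\qquad dD/d\ell=-2\theta D(D-1).$$

**Lemma 1.** There are $\delta,C_0>0$ and an event $\mathcal E$, with $P(\mathcal E^c)\le Ce^{-cn^{1/6}}$, on which the following holds for all $(1-\delta)n\le N\le n$. We have $\|W_N\|\le C_0$ and $\|(B-mW_N)^{-1}\|\le C_0$, and $B-mW_N$ has exactly $k-1$ negative eigenvalues.

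*Proof.* Let $S_N=\Sigma_*^{1/2}W_N\Sigma_*^{1/2}$, so that $B-mW_N=m\Sigma_*^{-1/2}(\lambda-S_N)\Sigma_*^{-1/2}$. By (T1), the limit of the $k$th eigenvalue of $S_n$ is less than $\lim\lambda$. If $k>1$ and $\delta$ is small, the limit of the $(k-1)$th eigenvalue of $S_{\lceil(1-\delta)n\rceil}$ is greater than $\lim\lambda$.

Eigenvalues increase with $N$, so it suffices to show concentration of these two eigenvalues and of $\|W_n\|$. The sum of the $j$ largest singular values of each corresponding normalized data matrix is convex and $O(n^{-1/2})$-Lipschitz in the entries, for fixed $j$. The entries are $O(n^{5/12})$. Apply (T3) and subtract consecutive sums. ∎

Let $G_N=(B-mW_N)^{-1}$ if this inverse exists and has norm at most $C_0$, and let $G_N=0$ otherwise. This is a symmetric function of $z_1,\dots,z_N$. Put
$$T_N=\sqrt n\,(v'G_Nv-1).$$

The inequality $\hat\rho_k\le\lambda$ says that $m(\lambda\Sigma^{-1}-W_n)$ has at most $k-1$ negative eigenvalues. On $\mathcal E$ this matrix is $G_n^{-1}-bvv'$, where $b=(1+\theta)(1-1/l)$. Compare the two Schur complements of
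$$\begin{pmatrix}G_n^{-1}&v\\v'&1/b\end{pmatrix}.$$
They show that $G_n^{-1}-bvv'$ has $k-1+1_{\{v'G_nv>1/b\}}$ negative eigenvalues. Hence, on $\mathcal E$,
$$R_k\le x\iff T_n\le\frac{\sqrt n\,(\ell-l)}{(l-1)\ell}.\tag{4}$$

### Adding one observation

For a given $N$, write $G=G_N$, $G_+=G_{N+1}$ and $z=z_{N+1}$. Let $E_z$ integrate over $z$ only. Put
$$u=Gv,\qquad h=u-v,\qquad U=v'u,\qquad \xi=v'z,\qquad \zeta=u'z,$$
$$Q_j=z'G^jz/n,\qquad \tau_j=\operatorname{tr}G^j/n,\qquad \varepsilon=Q_1-\gamma .$$
On $\mathcal E$, the Sherman–Morrison formula gives
$$G_+=G+\frac\chi nGzz'G,\qquad mG_+z=\chi Gz,\qquad \chi=\frac1{\ell-1-\varepsilon}.\tag{5}$$

On $\mathcal E$ we have $|z|^2\le C_0n$, so $\chi=m(1+mz'G_+z/n)$ is bounded there. We may therefore modify the function $\chi(\varepsilon)$ near its pole, without affecting (5) on $\mathcal E$, so that it and its first three derivatives are uniformly bounded. Then
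$$\chi=\theta+\theta^2\varepsilon+\theta^3\varepsilon^2+O\big(\varepsilon^2\min(1,|\varepsilon|)\big).\tag{6}$$
Define
$$Y=\chi\zeta^2,\qquad X=\chi\xi\zeta-\theta U .$$
On $\mathcal E$ we have $T_{N+1}=T_N+Y/\sqrt n$.

All these variables are bounded by powers of $n$. Identities valid on $\mathcal E$ can thus be used under expectations, with errors smaller than every power of $n$. We omit such errors. We write $F\simeq\bar F$ if $E|F-\bar F|\to0$. A *linear form* means $y'z$, with $|y|\le C$ and $y$ independent of $z$.

**Lemma 2.** Let $N/n\to1$, and let $y,\bar y$ be deterministic with bounded norms. For $j=1,2,3$,
$$y'G\bar y\simeq y'M\bar y,\qquad y'G^jv\simeq D_j\,y'v,\qquad \tau_j\simeq\gamma D_j,$$
where $D_1=1$, $D_2=D$ and $D_3=D^3+D(D-1)^2/\theta$. Also
$$\|y'h-Ey'h\|_3\le Cn^{-1/2},\qquad \max_a|h_a|\simeq0 .\tag{7}$$

The limits hold for all sequences $y,\bar y$, so they are uniform in these vectors.

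*Proof.* Let $G_\circ=(m\lambda-mW_N)^{-1}$. By (T1), (T2) and polarization, $y'G_\circ^j\bar y-D_jy'\bar y\to0$ in probability, where $D_j=\int(m\lambda-m\eta)^{-j}\mu_\gamma(d\eta)$. The stated values of $D_j$ follow by differentiating the Stieltjes transform in $\ell$.

The matrix $P=I-M^{-1}$ has bounded rank and norm, and $Pv=0$. With probability tending to one, $G=G_\circ+GPG_\circ$. Since $|PG_\circ^jy-D_jPy|\to0$ in probability, we get $|GM^{-1}y-G_\circ y|\to0$, and by induction $|G^jv-G_\circ^jv|\to0$. This proves the first two limits. The third follows by averaging diagonal entries, because $G^j-G_\circ^j$ has bounded rank. Boundedness of $G$ gives convergence in $L^1$.

By (5), one observation changes $y'u$ by $\chi\zeta\,y'Gz/n$, which is $O(1/n)$ in $L^3$. Symmetry and (T4) give the first part of (7). Hence $E\max_a|h_a-Eh_a|^3\le Cqn^{-3/2}\to0$. Finally, $\max_a|Eh_a|\to0$ by uniformity. ∎

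## 4. Oscillation

In this section $K$ is fixed, and constants may depend on it. The first lemma replaces the smoothness assumption.

**Lemma 3.** There are $c>0$ and $\delta_K\in(0,\delta)$ such that, for large $n$,
$$|Ee^{isY}|\le1-cs^2\qquad\text{for }|s|\le K,\quad (1-\delta_K)n\le N<n .$$

*Proof.* Otherwise there is a sequence with $n\to\infty$, $N/n\to1$ and $0<|s|\le K$, along which $(1-|Ee^{isY}|)/s^2\to0$. Pass to a subsequence on which $s\to s_0$ and $\zeta$ converges in law to some $\zeta_\infty$.

Choose $c_0>0$ such that $|Ee^{i\eta\tilde Z}|\le e^{-\eta^2/4}$ for $|\eta|\le2c_0$ and all large $n$. Now fix any real $\eta$. The set $I=\{a:|\eta v_a|>c_0\}$ has bounded size. By Lemma 2, with probability tending to one, $|\eta u_a|\le2c_0$ for all $a\notin I$. The same lemma gives
$$\sum_{a\notin I}u_a^2\simeq D-\sum_{a\in I}v_a^2\ge D-1 .$$
Conditioning on $u$ and using independence of the entries of $z$, we obtain
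$$|Ee^{i\eta\zeta_\infty}|\le\exp\big(-\eta^2\lim(D-1)/4\big).$$
The limit of $D-1$ is positive, so $\zeta_\infty$ has a density.

By (2) and Lemma 2, $\chi\simeq\theta$. Thus $Y$ converges in law to a positive multiple $Y_\infty$ of $\zeta_\infty^2$, which also has a density. If $s_0\neq0$, then $|Ee^{is_0Y_\infty}|<1$, a contradiction. If $s_0=0$, then $(1-|Ee^{isY}|)/s^2\to\frac12\operatorname{Var}Y_\infty>0$, because $Y$ is bounded in $L^3$. This is again a contradiction. ∎

From now on $s=t/\sqrt n$. Define two functions of $G$, and a weighted expectation:
$$\psi=E_ze^{isY},\qquad \Psi=E_z\big[X(e^{isY}-1)-is\sigma^2e^{isY}\big],\qquad \langle F\rangle=E\big[Fe^{itT_{n-1}}\big].$$

**Lemma 4.** For $N=n-1$ and $|t|\le K\sqrt n$,
$$n|\langle\Psi-E\Psi\rangle|\le C(1+|t|)^{1/2},\qquad |\langle1\rangle|\le C(1+|t|)^{-3/2}.$$

*Proof.* Let $F_N$ be $\psi$ or $\Psi$, evaluated at $G_N$.

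*The influence of one observation.* Write $F_N=f(u,G)$, treating $u$ (in $\zeta$ and $U$) and $G$ (in $\chi$) as separate arguments. Differentiate the integrand once or twice in $u$ along a unit vector, or once in $\varepsilon$. The result is at most $C|s|$ times a polynomial in absolute values of linear forms. Its degree is at most six in the first two cases and at most four in the last. Hence, for $|u|\le C_0$, any vector $g$ and any real $b$,
$$|\nabla_uf|+\|\nabla_u^2f\|\le C|s|,\qquad |f(u,G+bgg')-f(u,G)|\le C|s||b||g|^2/n .$$

Take $u=G_{N-1}v$ and $g=G_{N-1}z_N$. By (5), passing from $N-1$ to $N$ adds $\chi gg'/n$ to $G$ and $\chi(u'z_N)g/n$ to $u$. On $\mathcal E$ we have $|g|^2\le Cn$, so Taylor's formula gives
$$|F_N-F_{N-1}|\le\frac Cn\Big(|u'z_N|\,|z_N'G_{N-1}\nabla_uf|+|s|(u'z_N)^2+|s|\Big).$$
The gradient here is independent of $z_N$. Therefore $\|F_N-F_{N-1}\|_2\le C|s|/n$.

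Let $E^*$ denote conditional expectation given $z_1,\dots,z_{N-j}$. Symmetry and (T4) give
$$\|F_N-EF_N\|_2\le C|t|/n,\qquad \|F_N-E^*F_N\|_2\le C\sqrt j\,|s|/n .\tag{8}$$
This proves the lemma for bounded $t$. For the remaining $t$, take $j=\lceil n/|t|\rceil\le2n/|t|$. We may assume $|t|$ so large that $2j+2\le\delta_Kn$.

*First iteration.* Let $n-1-j\le N\le n-1$. For $N-j\le d<N$ we have $E^*e^{itT_{d+1}}=E^*[\psi_de^{itT_d}]$. By Lemma 3 and (8),
$$\|E^*e^{itT_{d+1}}\|_2\le(1-cs^2)\|E^*e^{itT_d}\|_2+C|t|/n .$$
Iterating $j$ times gives $\|E^*e^{itT_N}\|_2\le e^{-c|t|}+C/|t|\le C/|t|$. Split $F_N-EF_N$ into $F_N-E^*F_N$ and $E^*F_N-EF_N$. By (8),
$$\big|E[(F_N-EF_N)e^{itT_N}]\big|\le\frac{C\sqrt j\,|s|}n+\frac{C|t|}n\cdot\frac C{|t|}\le\frac{C|t|^{1/2}}n .\tag{9}$$
This proves the first claim.

*Second iteration.* Using (9) for $\psi$, we get
$$|Ee^{itT_{N+1}}|\le(1-cs^2)|Ee^{itT_N}|+C|t|^{1/2}/n .$$
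Iterating $j$ times gives $|\langle1\rangle|\le e^{-c|t|}+C|t|^{-3/2}$. ∎

## 5. The coefficients

From now on $N=n-1$ and $z=z_n$. On $\mathcal E$ we have $(B-mW_n)G_+=I$. Multiply by $G_+^je^{itT_n}$ and take expectations. By exchangeability, $W_n$ may be replaced by $zz'$. Then (5) gives
$$\big\langle(BG_+-I-\chi zz'G)\,G_+^j\,e^{isY}\big\rangle=0,\qquad j=0,1.\tag{10}$$
All the coefficients come from this identity.

**Lemma 5.** We have $\|\tau_1-\gamma\|_2+\|\tau_2-\gamma D\|_2\le C/n$.

*Proof.* On $\mathcal E$,
$$\operatorname{tr}G_+-\operatorname{tr}G=\chi Q_2,\qquad \operatorname{tr}G_+^2-\operatorname{tr}G^2=2\chi Q_3+\chi^2Q_2^2 .$$
These increments are bounded. By (2), they are within $O(n^{-1/2})$ in $L^2$ of variables that do not depend on $z$. So (T4) gives $\operatorname{Var}\operatorname{tr}G_+^j=O(1)$, and hence $\operatorname{Var}\tau_j=O(n^{-2})$, for $j=1,2$.

For the means, take traces in (10) at $t=0$. The matrix $B-(1+\theta)I$ has bounded rank, and $\chi Q_1=\chi/m-1$. We obtain
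$$(1+\theta)E\varepsilon=E(\chi-\theta)/m+O(1/n),\qquad (1+\theta)E\tau_2-E\tau_1=E[\chi^2Q_2]/m+O(1/n).$$
By (6), the first equation gives
$$|E\varepsilon|/D\le CE\varepsilon^2+C/n\le C(E\varepsilon)^2+C/n .$$
Lemma 2 gives $E\varepsilon\to0$, so $E\tau_1-\gamma=E\varepsilon=O(1/n)$.

Now $\|\varepsilon\|_2=O(n^{-1/2})$. Thus $\operatorname{Cov}(\chi^2,Q_2)=O(1/n)$ and $E\chi^2=\theta^2+O(1/n)$. The second equation becomes $E\tau_2/D=\gamma+O(1/n)$. ∎

Put $L=n(\tau_1-\gamma)$ and $\varepsilon_2=Q_2-\gamma D$. The $\tau_j$ are bounded, so Lemma 5, (1) and (2) give
$$\|L\|_2\le C,\qquad \|\varepsilon\|_4+\|\varepsilon_2\|_4\le Cn^{-1/2},\qquad \|E_z[\varepsilon\Pi_2]\|_2+\|E_z[\varepsilon_2\Pi_2]\|_2\le C/n .\tag{11}$$
Here $\Pi_j$ denotes any product of $j$ linear forms. Also put
$$\Lambda=\gamma(2D+\beta),\qquad H=\operatorname{Cov}_z(\xi\zeta,\zeta^2)=2U|u|^2+\beta\sum_av_au_a^3 .$$

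**Lemma 6.** For fixed $t$,
$$\begin{aligned}
&\text{(a)}& E_zY&\simeq\theta D,\\
&\text{(b)}& E_z[XY^2]&\simeq\theta^3\big(12D^2+(10D+4)\kappa_4+10\kappa_3^2+\kappa_6\big),\\
&\text{(c)}& nE_zX&\simeq\theta^2\Big(L+2D+\beta\sum_aM_{aa}v_a^2\Big)+\theta^3(\Lambda+2\alpha^2),\\
&\text{(d)}& \sqrt n\,(E_z[XY]-\theta^2H)&\simeq8\theta^3\alpha\kappa_3,\\
&\text{(e)}& nE_z[(\chi-\theta)e^{isY}]&\simeq\theta^2L+\theta^3\Lambda .
\end{aligned}$$

*Proof.* By Lemma 2, $E_z[\xi\zeta]=U\simeq1$ and $E_z\zeta^2=|u|^2\simeq D$. In a sum over $a$ of a product of coordinates of three or more bounded vectors, (7) lets us replace $u$ by $v$. So every conditional joint cumulant of $(\xi,\zeta)$ of order $j$, $3\le j\le6$, is $\simeq\kappa_j$. Hence
$$E_z\zeta^4\simeq3D^2+\kappa_4,\qquad E_z[\xi\zeta^5]\simeq5(3D^2+\kappa_4)+10\kappa_3^2+10D\kappa_4+\kappa_6 .$$
By (3), we may replace $\chi$ by $\theta$ in (a) and (b), and both follow.

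For the other claims we need moments that involve $\varepsilon$. Lemma 2 gives $\max_aE(G_{aa}-M_{aa})^2\to0$. Therefore $\sum_a(G_{aa}-M_{aa})^2v_a^2\simeq0$ and $n^{-1}\sum_a(G_{aa}-1)^2\simeq0$. Together with (1) and Lemma 2, this yields
$$\begin{aligned}
\sqrt n\,E_z[\varepsilon\,y'z]&=\Gamma n^{-1/2}\sum_aG_{aa}y_a\simeq\alpha\qquad(y=v\text{ or }u),\\
nE_z\varepsilon^2&=2\tau_2+\beta n^{-1}\sum_aG_{aa}^2+L^2/n\simeq\Lambda,\\
nE_z[\varepsilon\xi\zeta]&=LU+2|u|^2+\beta\sum_aG_{aa}v_au_a\simeq L+2D+\beta\sum_aM_{aa}v_a^2 .
\end{aligned}$$

We next bound the higher cumulants. A joint cumulant of monomials is a sum, over partitions of their factors that connect all the monomials, of products of the cumulants of the blocks [10]. Here a block contributes only if it consists of at least two copies of one coordinate of $z$.

The joint cumulant of $z'Gz$ with two, three or four linear forms is therefore a combination of sums $y'G\bar y$ and $\sum_aG_{aa}y_a\bar y_a$, with $|y|,|\bar y|\le C$. So it is $O(1)$. The joint cumulant of $(z'Gz,z'Gz,\xi,\zeta)$ is a combination of the following sums, up to exchanging $u$ and $v$:
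$$v'G^2u,\quad \sum G_{ab}^2v_au_b,\quad \sum G_{ab}^2v_au_a,\quad \sum G_{aa}^2v_au_a,\quad \sum G_{aa}v_aG_{ab}u_b,\quad \sum G_{aa}G_{ab}v_bu_b .$$
The last is $O(\sqrt n)$ and the others are $O(1)$. Since $E_z\varepsilon=L/n$, the moment–cumulant formula gives
$$nE_z[\varepsilon^2\xi\zeta]\simeq\Lambda+2\alpha^2,\qquad \sqrt n\,E_z[\varepsilon\xi\zeta^3]\simeq4\alpha\kappa_3 .$$

Now expand $X$ to second order in $\varepsilon$, and $XY=\chi^2\xi\zeta^3-\theta U\chi\zeta^2$ to first order, using (6). The remainders are negligible, because (11) and Hölder's inequality give
$$nE\big[|\Pi_2|\varepsilon^2\min(1,|\varepsilon|)\big]+\sqrt n\,E\big[(1+|\Pi_4|)|\varepsilon|\min(1,|\varepsilon|)\big]\le C\|\min(1,|\varepsilon|)\|_{12}\to0 .$$
The term $\sqrt n\,E_z[\varepsilon\zeta^2]$ is negligible by (11). This proves (c) and (d). The same expansion gives $nE_z(\chi-\theta)\simeq\theta^2L+\theta^3\Lambda$.

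For (e), write $e^{isY}=1+isY+O(s^2Y^2)$. We have $\sqrt n\,E_z[(\chi-\theta)Y]\simeq0$ by (11), and $E[|\chi-\theta|Y^2]\to0$. ∎

Only two random quantities remain on the right-hand sides, $L$ and $H$. Identity (10) determines their weighted expectations.

**Lemma 7.** For fixed $t$,
$$\langle L\rangle=D\big[1+J+\theta^3\Lambda/m-\theta(1+\theta)\gamma D\big]\langle1\rangle+o(1),\qquad \sqrt n\,\langle H-\nu^2\rangle=it\,c_H\langle1\rangle+o(1),$$
where
$$c_H=\theta^2\big(4D^3+8D^2+12D\kappa_4+3\beta^2w'Mw\big)+2\theta(D-1)(2D^2+\kappa_4).$$

*Proof.* We have $\operatorname{tr}G_+\simeq p+L+\theta\gamma D$. Lemma 2 gives $\operatorname{tr}(M^{-1}-I)G_+\simeq q-\operatorname{tr}M$. Hence
$$\operatorname{tr}(BG_+-I-\chi zz'G)\simeq(1+\theta)(L+\theta\gamma D)-(1+J)-n(\chi-\theta)/m .$$
Insert this in (10) and use Lemma 6(e). The coefficient of $\langle L\rangle$ is $1+\theta-\theta^2/m=1/D$, and the first claim follows.

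For the second claim, let $y$ be deterministic with bounded norm. Multiply (10) on the right by $v$. Multiply it on the left by $y'M$ when $j=0$, and by $v'$ when $j=1$. Since $G_+v=u+\chi\zeta Gz/n$, we get $\langle Fe^{isY}\rangle=O(1/n)$ for each of
$$F^{(0)}=y'h+\theta y'Mu-\chi(y'Mz)\zeta,\qquad F^{(1)}=(1+\theta)|u|^2-U-\chi\xi\,z'Gu-\chi^2Q_2\xi\zeta .$$
Both are bounded in $L^3$, so expanding $e^{isY}$ gives
$$\sqrt n\,\langle E_zF\rangle=-it\,\langle E_z[FY]\rangle+o(1).$$

By (6) and (11), up to errors $O(1/n)$ in $L^1$,
$$E_zF^{(0)}=y'h,\qquad E_zF^{(1)}=|u|^2-DU .$$
Both are $\simeq0$, so $E_z[FY]\simeq\operatorname{Cov}_z(F,Y)$. In this covariance we may replace $\chi$ by $\theta$ and $\chi^2Q_2$ by $D-1$. Then (1) and Lemma 2 give
$$\sqrt n\,\langle y'h\rangle=it\,\theta^2(2D\,y'v+\beta\,y'Mw)\langle1\rangle+o(1),\tag{12}$$
$$\sqrt n\,\langle|u|^2-DU\rangle=it\big[\theta^2(2D_3+D\kappa_4)+\theta(D-1)\nu^2\big]\langle1\rangle+o(1).\tag{13}$$

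Equation (12) at $t=0$, together with (7), shows that $\|y'h\|_3\le Cn^{-1/2}$ uniformly over unit vectors $y$. Now use the exact expansion
$$H-\nu^2=(4Dv+3\beta w)'h+2(|u|^2-DU)+2(v'h)(|u|^2-D)+\beta\sum_a(3v_a^2h_a^2+v_ah_a^3).$$
In $L^1$, the third term is $o(n^{-1/2})$ and the fourth is $O(1/n)$. Apply (12) and (13) to the first two terms, and substitute the value of $D_3$. ∎

## 6. Proof of the theorem

**The differential equation.** Let $\varphi(t)=Ee^{itT_n}$ and
$$\mathcal R(t)=-i\sqrt n\,\big(\varphi'(t)+\sigma^2t\varphi(t)\big).$$
The $(v,v)$ entry of (10) with $j=0$ says that $-i\varphi'(t)=\sqrt n\,\langle(X-\theta Y/n)e^{isY}\rangle$. Since $\varphi(t)=\langle e^{isY}\rangle$, this gives
$$\mathcal R(t)=\langle nE_zX\rangle-\theta\langle Ye^{isY}\rangle+n\langle\Psi\rangle .\tag{14}$$

**A bound on the whole range.** The first two terms of (14) are bounded uniformly in $t$, by Lemma 6(c) and $E|Y|\le C$. Lemma 6(d) and Lemma 7 at $t=0$ give $E[XY]-\sigma^2=O(n^{-1/2})$. Hence
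$$n|E\Psi|\le n|s|\,|E[XY]-\sigma^2|+Cns^2\le C(|t|+t^2).$$
Write $\langle\Psi\rangle=\langle\Psi-E\Psi\rangle+\langle1\rangle E\Psi$ and apply Lemma 4. For every fixed $K$,
$$|\mathcal R(t)|\le C_K(1+|t|)^{1/2},\qquad |t|\le K\sqrt n .\tag{15}$$
Solving the differential equation, we find on the same range
$$\sqrt n\,\big(\varphi(t)-e^{-\sigma^2t^2/2}\big)=i\int_0^te^{-\sigma^2(t^2-\eta^2)/2}\mathcal R(\eta)\,d\eta=O_K\big(\min(|t|,|t|^{-1/2})\big).\tag{16}$$
The last bound uses $t^2-\eta^2\ge|t|\,|t-\eta|$. In particular, $\langle1\rangle=e^{-\sigma^2t^2/2}+o(1)$ for fixed $t$.

**The limit at fixed $t$.** Taylor's formula and (3) give
$$n\Psi\simeq it\sqrt n\,(E_z[XY]-\sigma^2)+\tfrac12(it)^2E_z[XY^2-2\sigma^2Y].$$
Substituting Lemmas 6 and 7 in (14), we obtain
$$\mathcal R(t)=\big(c_1+c_2\,it+\tfrac12c_3(it)^2\big)e^{-\sigma^2t^2/2}+o(1),$$
with
$$\begin{aligned}
c_1&=\theta^2\Big[D(2+J)+\theta(1+\theta)D(\Lambda-\gamma D)+\beta\sum_aM_{aa}v_a^2+2\theta\alpha^2\Big]=\theta A_1+\sigma^2,\\
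c_2&=8\theta^3\alpha\kappa_3=\theta^2A_2,\\
c_3&=\theta^3\big(12D^2+(10D+4)\kappa_4+10\kappa_3^2+\kappa_6\big)-2\theta^3D\nu^2+2\theta^2c_H\\
&=\theta^3(8D^3+12D\kappa_4+10\kappa_3^2+\kappa_6)+\theta^4(8D^3+16D^2+24D\kappa_4+6\beta^2w'Mw)\\
&=\theta^3A_3+6\sigma^4 .
\end{aligned}$$
For $c_1$ we used $D\theta^2/m+1=D(1+\theta)$. For the last line we used $\gamma\theta^3D^3=\theta D^2(D-1)$.

**Fourier inversion.** Put
$$\varphi_0(t)=e^{-\sigma^2t^2/2}\Big[1+n^{-1/2}\big(c_1it+\tfrac12c_2(it)^2+\tfrac16c_3(it)^3\big)\Big].$$
By (15) and bounded convergence in (16), $\sqrt n(\varphi-\varphi_0)\to0$ pointwise. By (16), on $|t|\le K\sqrt n$,
$$\sqrt n\,|\varphi(t)-\varphi_0(t)|/|t|\le C_K\min(1,|t|^{-3/2}).$$
The right side is integrable on $\mathbb R$. Apply (T6) with $b=K\sqrt n$, use dominated convergence, and then let $K\to\infty$. Uniformly in $x_*\in\mathbb R$,
$$P(T_n\le\sigma x_*)=\Phi(x_*)+\frac{\phi(x_*)}{\sqrt n}\Big[\frac{A_3}{6\nu^3}(1-x_*^2)-\frac{A_1}\nu-\frac{A_2}{2\nu^2}x_*-\sigma x_*^2\Big]+o(n^{-1/2}).\tag{17}$$

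**Return to the eigenvalue.** By (4), we need (17) at
$$x_*=\frac{\sqrt n\,(\ell-l)}{(l-1)\,\ell\,\sigma(\ell)} .$$
From here on, parameters without an argument are evaluated at $l$. Let $x_0=\sqrt n(\ell-l)/(l\nu)$. Expanding $\rho(\ell)$ and $\ell\sigma(\ell)$ at $l$ gives, with errors $O(n^{-1}\log^3n)$,
$$x=x_0+l\nu\theta(D-1)\frac{x_0^2}{\sqrt n},\qquad x_*=x_0+\Big(\theta\nu+\frac{2l\theta D(D-1)}\nu\Big)\frac{x_0^2}{\sqrt n}.$$
Since $2D-\nu^2=-\kappa_4$, it follows that
$$x_*=x+(\sigma-A_0)\frac{x^2}{\sqrt n}+O(n^{-1}\log^3n).$$

Insert this in (17). Moving the coefficients from $\ell$ to $l$ costs $o(n^{-1/2})$. The two terms in $\sigma x^2$ cancel, and what remains is the expansion stated in the theorem. ∎
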